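# The exact surviving rate of the square grid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the firefighter problem on the $n\times n$ grid exactly, for every $n$ and every starting vertex of the fire. It follows that the surviving rate of the grid is $\frac58-\frac1{2n^2}$ for even $n$ and $\frac58-\frac1{2n^2}-\frac1{8n^4}$ for odd $n$. This proves, in exact form, two conjectures of Gavenčiak, Kratochvíl and Prałat.

## 1. Introduction

In Hartnell's firefighter problem [7], a fire breaks out at a vertex $v$ of a finite graph $G$. In each round $t=1,2,\dots$ the firefighter protects one vertex that is not burning, and then the fire spreads to all unprotected neighbours of burning vertices. Burning and protected vertices keep their state. We allow the firefighter to pass, which is never an advantage.

Let $\operatorname{sn}(G,v)$ be the largest number of vertices that can be kept from burning. The *surviving rate* of $G$ is
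$$\rho(G)=\frac1{|V(G)|^2}\sum_{v\in V(G)}\operatorname{sn}(G,v).$$

### Previous results

Label the vertices of the grid $P_n\square P_n$ by pairs $(r,c)\in\{1,\dots,n\}^2$. By symmetry it suffices to consider $1\le r\le c\le\lceil n/2\rceil$. A wall-building strategy going back to Wang and Moeller [9] gives
$$\operatorname{sn}(P_n\square P_n,(r,c))\ge n(n-r)-(c-1)(n-c).$$
Equality was known in special cases, such as fires starting on the border. See [8] and the survey [4] for this early work.

As reported in [6], Cai and Wang announced the bounds $\frac58+o(1)\le\rho(P_n\square P_n)\le\frac{37}{48}+o(1)$ (see also [2]). Gavenčiak, Kratochvíl and Prałat [6, Theorem 1] proved
$$\frac58+o(1)\le\rho(P_n\square P_n)\le\frac{67243}{105300}+o(1),\qquad \frac{67243}{105300}\approx0.6386.$$
For a fire at the centre, they showed that the optimal saved fraction is between $\frac14+o(1)$ and $\frac25+o(1)$. They conjectured that the two limits are $\frac58$ and $\frac14$ [6, Conjectures 2 and 8]. To our knowledge, these bounds have not been improved since.

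### New results

**Theorem 1.** *For all $n\ge2$ and $1\le r\le c\le\lceil n/2\rceil$,*
$$\operatorname{sn}(P_n\square P_n,(r,c))=n(n-r)-(c-1)(n-c).$$
*In particular, for a fire at a central vertex the optimum is $k(k+1)$, where $k=\lfloor n/2\rfloor$.*

**Theorem 2.** *For all $n\ge2$,*
$$\rho(P_n\square P_n)=\begin{cases}\dfrac58-\dfrac1{2n^2}&\text{if $n$ is even},\\[2mm]\dfrac58-\dfrac1{2n^2}-\dfrac1{8n^4}&\text{if $n$ is odd}.\end{cases}$$

Both conjectures follow. We deduce Theorem 1 from a statement about rectangles. Throughout, $[a,b]$ denotes an interval of integers, and subsets of $\mathbb Z^2$ carry the usual grid adjacency.

**Theorem 3.** *Let $R=[-W,E]\times[-S,N]$, where $0\le E\le W$ and $0\le N\le S$. Suppose that $R$ has $n=N+S+1\ge2$ rows and $m=E+W+1\ge n$ columns. Let $\beta$ be the minimum number of vertices that burn when the fire starts at the origin.*

*(a) If $E\le N$, then $\beta=n(E+1)+NS$. Under every strategy, at least this many vertices are already burning after round $n-1$.*

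*(b) We always have $\beta\le n(n+1)+2NS$, with equality if $E\ge2n$.*

Theorem 1 is part (a) with $(E,W,N,S)=(r-1,\,n-r,\,c-1,\,n-c)$. Part (b) determines the asymptotic surviving rate of long rectangles (Corollary 9).

### Idea of the proof

The number of vertices that catch fire in a round equals the size of the boundary of the burning set, minus the number of protected vertices on that boundary. The continuous form of this identity is used, for example, in [1]. We estimate the boundary using the four diagonal fire fronts, as in [3, 6].

Until the fire has touched all four sides of the grid, we show that it grows at least as fast as it does against the wall strategy. In fact it has a surplus of at least $u_t$ in round $t$, where $u_t$ counts the firefighter's moves that have not yet blocked the fire.

After all four sides have been touched, the fire may grow more slowly than it does against the wall. The main new step bounds this deficit in terms of an *earlier* surplus. If the largest $u_t$ is $\mu$, then the deficits total at most $1+2+\dots+\mu$, while the surpluses total at least that much.

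## 2. Notation and the wall strategy

Let $R$ be as in Theorem 3, and write $a_+=\max(a,0)$. The *level* of a point $z=(x,y)$ is $|z|=|x|+|y|$. Put
$$\Sigma_t=\{z\in\mathbb Z^2:|z|=t\},\qquad s_t=|\Sigma_t\cap R|.$$

The north, east, south and west *sides* of $R$ are its extreme rows and columns. The distance $d_\sigma$ from the origin to a side $\sigma$ is $N,E,S,W$, respectively. The four *corners* are denoted by $\mathsf{ne},\mathsf{nw},\mathsf{se},\mathsf{sw}$, and $L_q$ is the level of the corner $q$. We will use the identity
$$\sum_{y=-S}^{N}|y|=\binom{N+1}2+\binom{S+1}2=\binom n2-NS.\tag{1}$$

### The upper bounds on $\beta$

We recall the wall strategy of [9, 6]. List the rows in the order
$$0,\ 1,\ -1,\ 2,\ -2,\ \dots,\ N,\ -N,\ -N-1,\ \dots,\ -S.$$
Let $\pi(y)\in[1,n]$ be the position of row $y$ in this list, and put $g(y)=\pi(y)-|y|$. Explicitly, $g(y)=y$ for $y\ge1$, and $g(y)=\min(|y|,N)+1$ for $y\le0$. Thus $g\ge1$, and its values on consecutive rows differ by at most $1$. By (1), $\sum_y g(y)=n+NS$.

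In round $\pi(y)$, protect $(-g(y),y)$, passing if this point lies outside $R$. The point has level $\pi(y)$, so it is not yet burning. Every step leaving the set $\{(x,y)\in R:x>-g(y)\}$ lands on one of these wall points. The fire therefore stays in that set, and
$$\beta\le\sum_y\bigl(E+g(y)\bigr)=n(E+1)+NS.$$

For part (b), also protect $(n+g(y),y)$ in round $n+\pi(y)$, if it lies in $R$. This point has level $n+\pi(y)$, so the move is legal. The fire now stays in $-g(y)<x<n+g(y)$, which gives
$$\beta\le\sum_y\bigl(n+2g(y)-1\bigr)=n(n+1)+2NS.$$

### Bookkeeping for an arbitrary strategy

It remains to prove the lower bounds on $\beta$. Fix any strategy. Let $B_t$ be the burning set after round $t$, with $B_0=\{(0,0)\}$, and let $b_t=|B_t|-|B_{t-1}|$. Each $B_t$ is connected.

For $B\subseteq R$, let $\partial B$ be the set of vertices of $R\setminus B$ that have a neighbour in $B$. Define
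$$F_0=\varnothing,\qquad F_t=(\partial B_{t-1})\setminus B_t\quad(t\ge1),\qquad u_t=t-|F_t|.$$
Thus $F_t$ consists of the vertices that are protected in the first $t$ rounds and have a neighbour in $B_{t-1}$. In particular, $F_{t-1}\subseteq F_t$ and $|F_t|\le t$. The following facts are immediate:
$$\text{every vertex of }B_t\cup F_t\text{ has level at most }t;\tag{2}$$
$$u_0=0,\qquad 0\le u_t\le u_{t-1}+1;\tag{3}$$
$$b_t=|\partial B_{t-1}|-t+u_t.\tag{4}$$

## 3. Two lemmas on connected sets

For a finite nonempty set $B\subset\mathbb Z^2$, let $\partial_\infty B$ be the set of points of $\mathbb Z^2\setminus B$ that have a neighbour in $B$. Let $h_{\mathsf{ne}}(B)$, $h_{\mathsf{nw}}(B)$, $h_{\mathsf{se}}(B)$, $h_{\mathsf{sw}}(B)$ be the maxima over $B$ of
$$x+y,\qquad -x+y,\qquad x-y,\qquad -x-y,$$
respectively.

**Lemma 4.** *If $B\subset\mathbb Z^2$ is finite, nonempty and connected, then $|\partial_\infty B|\ge4+\sum_q h_q(B)$.*

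*Proof.* For each $q$, choose $(x_q,y_q)\in B$ attaining $h_q(B)$. Mark the following points:

- in each column $x\in[x_{\mathsf{nw}},x_{\mathsf{ne}}]$, the point just above the highest point of $B$;
- in each column $x\in[x_{\mathsf{sw}},x_{\mathsf{se}}]$, the point just below the lowest point of $B$;
- in each row $y\in[y_{\mathsf{se}},y_{\mathsf{ne}}]$, the point just right of the rightmost point of $B$;
- in each row $y\in[y_{\mathsf{sw}},y_{\mathsf{nw}}]$, the point just left of the leftmost point of $B$.

All these rows and columns meet $B$, because $B$ is connected. All marked points lie in $\partial_\infty B$. An interval $[a,b]$ has at least $b-a+1$ elements, even when it is empty, so the number of marks is at least $4+\sum_qh_q(B)$.

It remains to show that no point is marked twice. A point cannot be marked both "above" and "below", or both "left" and "right". By symmetry, it suffices to rule out a point $(x,y)$ marked both "above" and "right".

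For such a point, $B$ avoids the rays $\{x\}\times[y,\infty)$ and $[x,\infty)\times\{y\}$. Every path from the quadrant $[x,\infty)\times[y,\infty)$ to its complement meets one of these rays. But $(x_{\mathsf{ne}},y_{\mathsf{ne}})\in B$ lies in the quadrant, while $(x,y-1)\in B$ does not. This contradicts connectedness. ∎

**Lemma 5.** *Let $C\subset\mathbb Z_{\ge0}^2$ be a finite connected set containing $(0,0)$ and $(a,b)$. Then at least $a+b+1$ points of $C$ have their upper or their right neighbour outside $C$.*

*Proof.* Mark the highest point of $C$ in each column $x\in[0,a]$, and the rightmost point of $C$ in each row $y\in[0,b]$. This makes $a+b+2$ marks. It suffices to show that only $(a,b)$ can be marked twice.

Suppose that $(x,y)$ is marked twice, so that $x\le a$ and $y\le b$. If $x=a$, then $y\ge b$ because $(x,y)$ is highest in its column, and hence $(x,y)=(a,b)$. The case $y=b$ is symmetric.

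Now suppose that $x<a$ and $y<b$. The set $C$ avoids the rays $\{x\}\times[y+1,\infty)$ and $[x+1,\infty)\times\{y\}$. These rays contain all outside neighbours of the quadrant $[x+1,\infty)\times[y+1,\infty)$. That quadrant contains $(a,b)$ but not $(0,0)$, contradicting connectedness. ∎

## 4. The growth of the fire in one round

We begin with a version of the standard count along a diagonal front (compare [9, 5, 3] and [6, Lemma 7]).

**Lemma 6.** *If $B_k$ meets neither of the two sides containing the corner $q$, then $h_q(B_k)=k$.*

*Proof.* We treat $q=\mathsf{ne}$, since the argument is the same for the other corners. By (2), $h_q(B_k)\le k$. Put $X_j=\{(x,y)\in B_j:x+y=j\}$. We prove by induction that
$$|X_j|\ge1+u_j\qquad(0\le j\le k).$$
This gives $X_k\ne\varnothing$, as required.

The case $j=0$ is clear. Suppose that the inequality holds for some $j<k$. Since $X_j$ is nonempty, the set
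$$Y=\bigl(X_j+(1,0)\bigr)\cup\bigl(X_j+(0,1)\bigr)$$
has at least $|X_j|+1$ points. It lies in $R$, because $X_j$ avoids the north and east sides. By (2), it is disjoint from $B_j\cup F_j$. Hence each point of $Y$ belongs to $X_{j+1}$ or to $F_{j+1}\setminus F_j$, and
$$|X_{j+1}|\ge|X_j|+1-\bigl(|F_{j+1}|-|F_j|\bigr)=|X_j|+u_{j+1}-u_j\ge1+u_{j+1}.\qquad∎$$

The rectangle $R$ is the intersection of four half-planes, one for each side. For a set $T$ of sides, let $R_T\subseteq\mathbb Z^2$ be the intersection of the half-planes belonging to the sides in $T$, with $R_\varnothing=\mathbb Z^2$. Let $\nu_q\in\{0,1,2\}$ be the number of sides in $T$ that contain the corner $q$.

For $t\ge1$, the set $\Sigma_t$ has $4t$ points. Exactly $(2t-2d_\sigma-1)_+$ of them lie strictly beyond the line of the side $\sigma$. Exactly $(t-1-L_q)_+$ lie strictly beyond both sides at the corner $q$, and none lies beyond two opposite sides. By inclusion–exclusion,
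$$|\Sigma_t\cap R_T|=4t-\sum_{\sigma\in T}(2t-2d_\sigma-1)_++\sum_{q:\,\nu_q=2}(t-1-L_q)_+.\tag{5}$$

**Proposition 7.** *Let $t\ge1$, and let $T$ be the set of sides met by $B_{t-1}$. Then*
$$b_t\ge|\Sigma_t\cap R_T|-t+u_t.$$

*Proof.* Write $B=B_{t-1}$, $h_q=h_q(B)$ and $\delta_q=t-1-h_q$. By (2) and the inclusion $B\subseteq R$,
$$\delta_q\ge(t-1-L_q)_+.\tag{6}$$
The points of $\partial_\infty B$ outside $R$ are obtained by stepping outward from $B\cap\sigma$, for the sides $\sigma\in T$. Lemma 4 therefore gives
$$|\partial B|=|\partial_\infty B|-\sum_{\sigma\in T}|B\cap\sigma|\ge4t-\sum_q\delta_q-\sum_{\sigma\in T}|B\cap\sigma|.$$

If $\sigma\in T$ has corners $q$ and $q'$, then
$$|B\cap\sigma|\le h_q+h_{q'}-2d_\sigma+1=(2t-2d_\sigma-1)-\delta_q-\delta_{q'}.$$
For the north side, this holds because $B\cap\sigma$ is nonempty and each $(x,N)\in B$ satisfies $N-h_{\mathsf{nw}}\le x\le h_{\mathsf{ne}}-N$. The other sides are analogous. Consequently,
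$$|\partial B|\ge4t-\sum_{\sigma\in T}(2t-2d_\sigma-1)_++\sum_q(\nu_q-1)\delta_q.$$

In the last sum, the terms with $\nu_q=1$ vanish. So do the terms with $\nu_q=0$, since $\delta_q=0$ for them by Lemma 6. Applying (6) to the terms with $\nu_q=2$ and comparing with (5), we get $|\partial B|\ge|\Sigma_t\cap R_T|$. The proposition follows from (4). ∎

Once the fire has touched all four sides, we need a different estimate.

**Proposition 8.** *If $B_{t-1}$ meets all four sides, then there is an $\ell\in[1,t]$ such that*
$$b_t\ge s_t+u_t-u_{\ell-1}-1.$$

*Proof.* Write $B=B_{t-1}$, and let $Q$ be the set of corners $q$ with $L_q\ge t$. By (2) we have $t>\max(N,E,S,W)$, so $\Sigma_t\cap R$ avoids the coordinate axes. Its points in the north-east quadrant are $(x,t-x)$ with $t-N\le x\le E$, and the other quadrants are analogous. Hence
$$s_t=\sum_{q\in Q}(L_q-t+1).\tag{7}$$
If $Q$ is empty, then $\ell=t$ works by (3). Assume that $Q\ne\varnothing$.

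By (2), no corner in $Q$ belongs to $B$. For $q\in Q$, let $C_q$ be the component of $R\setminus B$ containing $q$, and put $A_q=C_q\cap\partial B$.

The connected set $B$ contains a path from the west side to the east side, and a path from the north side to the south side. By planarity, every west–east path in $R$ shares a vertex with every north–south path in $R$. Thus no component of $R\setminus B$ meets two opposite sides. It follows that $C_q$ avoids the two sides not containing $q$. In particular it contains no other corner, so the sets $C_q$ are pairwise disjoint.

Fix $q\in Q$, and temporarily choose coordinates in which $q=(0,0)$ and $R\subset\mathbb Z^2_{\ge0}$. The upper and right neighbours of every point of $C_q$ then lie in $R$. If such a neighbour is not in $C_q$, it is in $B$. So all the points of $C_q$ counted by Lemma 5 belong to $A_q$. In the original coordinates, this gives
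$$|A_q|\ge\|q-z\|_1+1\ge L_q-|z|+1\qquad\text{for every }z\in C_q.\tag{8}$$

In particular, $A_q$ is nonempty. Let $\ell_q$ be the least level of a point of $A_q$. Since $A_q\subseteq\partial B$, we have $1\le\ell_q\le t$. Put $\ell=\min_{q\in Q}\ell_q$ and $A=\bigcup_{q\in Q}A_q$. By (8) and (7),
$$|A|\ge\sum_{q\in Q}(L_q-\ell_q+1)=s_t+\sum_{q\in Q}(t-\ell_q)\ge s_t+t-\ell.$$

Every vertex of $A$ either catches fire in round $t$ or belongs to $F_t$. All vertices of $A$ have level at least $\ell$, so by (2) none belongs to $F_{\ell-1}$. Since $F_{\ell-1}\subseteq F_t$, we conclude that
$$\begin{aligned}b_t&\ge|A|-|F_t|+|F_{\ell-1}|\\&\ge(s_t+t-\ell)-(t-u_t)+(\ell-1-u_{\ell-1})\\&=s_t+u_t-u_{\ell-1}-1.\qquad∎\end{aligned}$$

## 5. Proof of Theorem 3

The upper bounds were proved in Section 2.

### The lower bound in part (a)

The hypotheses $E\le N$ and $m\ge n$ give
$$E\le N\le S\le W,\qquad 2W\ge W+E\ge n-1.\tag{9}$$

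**Step 1: comparing four half-strips.** For a side $\sigma$, let $H_\sigma$ be the half-strip obtained by extending $R$ to infinity across $\sigma$. Let $w_\sigma(t)$ be the number of points of $\sigma$ of level at most $t-1$.

The set $H_\sigma\setminus R$ is a disjoint union of rays, one for each $z\in\sigma$. The levels along the ray belonging to $z$ are $|z|+1,|z|+2,\dots$. Hence
$$|\Sigma_t\cap H_\sigma|=s_t+w_\sigma(t).$$
Put
$$p_t=|\Sigma_t\cap H_{\rm west}|=s_t+w_{\rm west}(t).$$

Let $1\le t\le n-1$. If a point $(-W,y)$ of the west side has level at most $t-1$, then $|y|\le E$ by (9). The points $(E,y)$, $(y,N)$ and $(y,-S)$ therefore lie on the east, north and south sides, respectively. Again by (9), their levels are at most $W+|y|\le t-1$. Thus $w_\sigma(t)\ge w_{\rm west}(t)$ for every side $\sigma$, which means that
$$|\Sigma_t\cap H_\sigma|\ge p_t\qquad(1\le t\le n-1).\tag{10}$$

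**Step 2: an estimate for every round.** Let $\mu=\max_{0\le t\le n-1}u_t$. We claim that
$$b_t\ge(p_t-t)+u_t-\bigl(\mu-(n-1-t)\bigr)_+\qquad(1\le t\le n-1).\tag{11}$$

Suppose first that $B_{t-1}$ misses some side $\sigma$. Then $R_T\supseteq H_\sigma$ in Proposition 7. Together with (10), this gives $b_t\ge p_t-t+u_t$, which implies (11).

Suppose instead that $B_{t-1}$ meets all four sides. Then $t>W$ and $w_{\rm west}(t)\le2t-2W-1$. By Proposition 8 and (9),
$$\begin{aligned}b_t&\ge s_t+u_t-\mu-1\\&\ge p_t-2t+2W+u_t-\mu\\&\ge(p_t-t)+u_t-\bigl(\mu-(n-1-t)\bigr).\end{aligned}$$
This proves (11).

**Step 3: summing over the rounds.** By (3), the integer sequence $u_0,\dots,u_{n-1}$ is nonnegative, starts at $0$, and increases by at most one at each step. It therefore takes each of the values $1,\dots,\mu$. Hence
$$\sum_{t=1}^{n-1}u_t\ \ge\ 1+2+\dots+\mu\ =\ \sum_{j\ge0}(\mu-j)_+\ \ge\ \sum_{t=1}^{n-1}\bigl(\mu-(n-1-t)\bigr)_+.$$
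Summing (11) and using $|B_0|=p_0=1$, we obtain
$$|B_{n-1}|\ge\sum_{t=0}^{n-1}p_t-\binom n2.$$

The sum on the right counts the points of $H_{\rm west}$ of level at most $n-1$. For each row $y$ we have $E+|y|\le N+S=n-1$. So the points counted in row $y$ are exactly those with $-(n-1-|y|)\le x\le E$. By (1),
$$|B_{n-1}|\ge\sum_{y=-S}^N\bigl(E+n-|y|\bigr)-\binom n2=nE+n^2-2\binom n2+NS=n(E+1)+NS.$$
This proves part (a), and with it Theorem 1.

### The lower bound in part (b)

Suppose that $W\ge E\ge2n$. For $1\le t\le2n-1$, the set $B_{t-1}$ meets neither the east nor the west side. So in Proposition 7, the region $R_T$ contains the strip $\mathbb Z\times[-S,N]$.

Row $y$ of this strip has $4n-1-2|y|$ points of level at most $2n-1$. Summing Proposition 7 over $1\le t\le 2n-1$, and using $u_t\ge0$ and (1), we get
$$|B_{2n-1}|\ge\sum_{y=-S}^N\bigl(4n-1-2|y|\bigr)-\binom{2n}2=n(n+1)+2NS.\qquad∎$$

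## 6. Surviving rates

*Proof of Theorem 2.* By Theorem 1, the minimum number of burnt vertices for a fire at $(r,c)$, with $r\le c\le\lceil n/2\rceil$, is
$$nr+(c-1)(n-c).$$
Let $Z$ be the sum of these minima over all $n^2$ starting vertices, so that $\rho(P_n\square P_n)=1-Z/n^4$. Put $k=\lfloor n/2\rfloor$.

For $c\le k$, the orbit of $(r,c)$ under the symmetries of the square has $8$ vertices if $r<c$, and $4$ vertices if $r=c$. A fixed $c\le k$ thus contributes
$$4nc^2+(8c-4)(c-1)(n-c)=4n(3c^2-3c+1)-4c(c-1)(2c-1)$$
to $Z$. Since
$$\sum_{c=1}^k(3c^2-3c+1)=k^3\qquad\text{and}\qquad\sum_{c=1}^kc(c-1)(2c-1)=\frac{k^2(k^2-1)}2,$$
these contributions total $4nk^3-2k^2(k^2-1)$.

If $n=2k$, all vertices have been counted, and
$$Z=6k^4+2k^2=\frac{3n^4+4n^2}8.$$

If $n=2k+1$, we must add the orbits with $c=k+1$. They have $4$ vertices for each $r\le k$, and one vertex for $r=k+1$. Their contribution is $n^2(k+1)+(4k+1)k^2$, so
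$$Z=6k^4+12k^3+11k^2+5k+1=\frac{3n^4+4n^2+1}8.$$
Both formulas of Theorem 2 follow. ∎

**Corollary 9.** *For $m\ge n\ge2$,*
$$\Bigl(1-\frac{4n}m\Bigr)\frac{4n^2+2}{3mn}\ \le\ 1-\rho(P_m\square P_n)\ \le\ \frac{4n^2+2}{3mn}.$$

*Proof.* As the starting vertex ranges over a column, the average of $NS$ is
$$\frac1n\sum_{j=0}^{n-1}j(n-1-j)=\frac{(n-1)(n-2)}6.$$
The average of $n(n+1)+2NS$ is therefore $(4n^2+2)/3$. By Theorem 3(b), this is an upper bound for the average of $\beta$ over every column, with equality for all but at most $4n$ columns. Averaging over the columns and dividing by $mn$ gives the result. ∎

**Remark.** A single additional move can change the value in Theorem 1 by order $n^2$. Let $n$ be odd, and let the fire start at $(0,0)$, the midpoint of the south side. By Theorem 1, at least $n+(n-1)^2/4$ vertices burn. With one extra move in round 1, the firefighter can protect $(-1,0)$ and also $(t-1,1)$ in each round $t\le(n+1)/2$. Then only $(n+1)/2$ vertices burn. This is why the estimates in Sections 3 and 4 keep exact track of additive constants.
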